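# A Rigidity Theorem for Variation of Torus Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tangent weights at an isolated fixed point of a torus action determine a simplex in the space of Euclidean lattices. We prove that, in the appropriate dimensions, the signed number of times these simplices cover a general lattice is independent of the lattice. The same method gives a congruence modulo 10 for variations of four-dimensional quotients. Two consequences follow. The finite stabilizers which occur in a variation of quotients with several parameters cannot always be removed by surgery, whether algebraic or differentiable. The weak factorization theorem fails for torus actions with connected stabilizers, even with arbitrary nonsingular compact centers.

**Table of contents**

- §0. Introduction
- §1. Gale lists and cochains
- §2. A wall-crossing formula
- §3. Rigidity
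- §4. Actions with connected stabilizers
- §5. The variation defined by the root system $D_4$

## §0. Introduction

**0.1** *Motivation.* Let a torus act effectively on a nonsingular complex projective variety. Its geometric quotients are indexed by finitely many chambers, and adjacent quotients differ by a flip with weighted projective fibres ([BP], [DH], [Th]). If all stabilizers are connected, these quotients are nonsingular. Each flip is then a blow-up followed by a blow-down along nonsingular centers [GS].

The weak factorization theorem ([AKMW], [Wl2]) reduces the case of one parameter to this situation. Two birational nonsingular projective varieties are joined by $\mathbf C^*$-wall crossings [Wl1], and these can be replaced by crossings in which every quotient is nonsingular. The $G$-ample cone of Dolgachev and Hu, however, has arbitrary dimension. This suggests two questions.

(i) Which global relations hold among the local data of a variation with several parameters?

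(ii) Can its finite stabilizers be removed without changing the part where the stabilizers are already connected?

We find a family of relations governed by the reduction theory of quadratic forms, and use them to answer the second question negatively.

**0.2** *Main Results.* Manifolds carry smooth actions of compact tori. Varieties are complex and carry actions of algebraic tori, which we restrict to their maximal compact subgroups when convenient. Actions are effective on every component, and the Lie algebra of the compact torus is oriented. An action has *no fixed divisor* if no circle subgroup fixes pointwise a submanifold of real codimension two.

Let a torus $K$ of rank $n-m$ act on an oriented $2n$-manifold $W$, and let $p$ be an isolated fixed point. The tangent weights embed $K$ in $(S^1)^n$. Let $N$ be the cocharacter lattice of $(S^1)^n/K$. It has rank $m$, and the coordinate circles define vectors $v_1,\dots,v_n\in N$.

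Suppose that $m$ is even and $n=m(m+1)/2$. Then the sign
$$\varepsilon(p)=\operatorname{sign}\det(v_1^2,\dots,v_n^2)\in\{0,\pm1\},$$
computed in $\operatorname{Sym}^2N_{\mathbf R}$, is well defined (see 1.2.2 and 3.1.1). Call a positive definite tensor $Q\in\operatorname{Sym}^2\mathbf R^m$ *generic* if it lies on no rational hyperplane.

**0.2.1 Definition.** For generic $Q$, put
$$d_W(Q)=\sum_p\varepsilon(p)\cdot\#\Big\{\varphi:N\xrightarrow{\sim}\mathbf Z^m\ :\ Q\in\sum_i\mathbf R_{\ge0}\,\varphi(v_i)^2\Big\},$$
where $p$ runs over the isolated fixed points.

Each summand is finite. As a function of $Q$, it jumps across infinitely many walls when it is not identically zero.

**0.2.2 Rigidity Theorem.** *Let $m\ge4$ be even and $r=m(m+1)/2$. Consider actions of a torus of rank $r-m$ with no fixed divisor.*

*(i) If $W$ is a compact oriented $2r$-manifold, then $d_W(Q_1)-d_W(Q_0)$ depends only on $Q_0$, $Q_1$ and the oriented boundary $\partial W$ with its action. In particular, $d_W$ is constant when $W$ is closed.*

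*(ii) If $W$ is a nonsingular $r$-dimensional variety, then $d_W$ is unchanged by an equivariant blow-up along a nonsingular compact center which creates no fixed divisor.*

For $m=4$, one of the walls gives a finite invariant. In §4 we define an integer $\nu(X)$ for every nonsingular ninefold $X$ with an action of $(\mathbf C^*)^5$. It counts with signs the fixed points whose nine vectors $v_i$ are the edges of the complete graph on five vertices with one edge removed. Its residue modulo 10 is preserved by blow-ups with compact centers, as long as stabilizers stay connected and there are no fixed divisors.

**0.2.3 Theorem.** *There are nonsingular ninefolds $X_+$ and $X_-$ with actions of $(\mathbf C^*)^5$, projective over the same affine variety, such that:*

*(i) all stabilizers on $X_+$ and $X_-$ are connected;*

*(ii) they are equivariantly isomorphic outside the fibres over one point;*

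*(iii) every chain of equivariant blow-ups and blow-downs along nonsingular compact centers which joins them contains a variety with a disconnected stabilizer.*

Chains as in (iii) exist by equivariant weak factorization. The centers are not required to be toric, or to have normal crossings with any given divisor. Corollary 5.3.4 extends the result to all ranks $k\ge5$ and all quotient dimensions $m\ge4$.

**0.2.4 Theorem.** *Let $W$ be the total space of $\mathcal O(-2,0)\oplus\mathcal O(0,-2)\oplus\mathcal O^{2}$ over $F=\mathbf P^3\times\mathbf P^3$. There is an action of $(\mathbf C^*)^6$ on $W$, with no fixed divisor and with connected stabilizers outside $F$, such that:*

*(i) the unit sphere bundle of $W$ bounds no compact oriented $(S^1)^6$-manifold with connected stabilizers and no fixed divisor;*

*(ii) if $W\dashrightarrow W'$ is a proper equivariant birational map to a nonsingular variety, and is an open embedding on $W\setminus F$, then $W'$ has a disconnected stabilizer.*

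**0.3** *Symplectic Reductions.* Parts (i) of Theorems 0.2.2 and 0.2.4 use neither a complex structure nor a moment map. They therefore apply to Hamiltonian actions, where $2m$ is the real dimension of a regular reduced space. On a closed Hamiltonian manifold, a fixed divisor is an extremum of a component of the moment map. Our hypothesis thus concerns only the boundary of the moment polytope.

When $m=2$, the torus is a circle acting on a six-manifold. Up to a universal sign, $\varepsilon(p)$ is then the sign of the product of the three weights, which is the local term in the signature formula of [AH]. One may regard $d_W$ as an analogue of that sum for tori of higher rank.

**0.4** *Earlier Work and Open Problems.* The cochains of §1 are a twisted version of those on the sharbly complex of Lee–Szczarba and Ash ([LS], [As]). The cones spanned by squares of lattice vectors come from Voronoi [Vo]. Their relation with unimodular systems is studied in [ER] and [MV]. The division of the facets of the $D_4$ cone into 48 of one type and 16 of another is classical; we verify what we need in 5.2.

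Pairing fixed points along invariant spheres is a standard device, going back at least to [CS]. Gelfand and MacPherson [GM] obtained functional equations from torus orbits in Grassmannians. Kontsevich, Pestun and Tschinkel [KPT] related the tangent weights of finite abelian groups to the cohomology of arithmetic groups. A different failure of factorization through nonsingular varieties, for flops, appears in [FS].

Our results do not decide the strong factorization conjecture. Its toric form is known with weighted blow-ups [AP] and, with ordinary blow-ups, in dimension three [TZ]. We also leave open whether the constant in 0.2.2 (i) can be nonzero, and whether rank five is minimal in 0.2.3.

## §1. Gale lists and cochains

**1.1** *The Gale list of a representation.*

**1.1.1** Let $S$ be a compact abelian Lie group of dimension $n-m$, with oriented Lie algebra. Let it act faithfully on $V=\mathbf C^n$ by characters $w_1,\dots,w_n$. Denote by $N$ the cocharacter lattice of the torus $(S^1)^n/S$, and by $v_i\in N$ the image of the $i$-th coordinate circle. We call $(N;v_1,\dots,v_n)$ the *Gale list* of $V$.

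Orient $N_{\mathbf R}=\mathbf R^n/\operatorname{Lie}S$ so that a positive basis of $\operatorname{Lie}S$, followed by a lift of a positive basis of $N_{\mathbf R}$, is positive in $\mathbf R^n$.

A list is *unimodular* if it spans $N_{\mathbf R}$ and any $m$ independent members form a basis of $N$.

**1.1.2 Lemma.** *(i) All stabilizers on $V$ are connected if and only if its Gale list is unimodular.*

*(ii) Some $v_i$ is zero if and only if a circle in $S$ fixes a complex hyperplane.*

*Proof.* Suppose the coordinates of a point vanish exactly for $i\in I$. Its stabilizer is the kernel of $(S^1)^I\to N\otimes S^1$. The component group of this kernel is the torsion subgroup of $N/\langle v_i:i\in I\rangle$.

Taking for $I$ a set of $m$ independent vectors gives one implication of (i). For the other, extend a maximal independent subset of $\{v_i\}_{i\in I}$ to a basis chosen from the list.

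Finally, $v_i=0$ means that the $i$-th coordinate circle lies in $S$. This gives (ii). ∎

**1.2** *Cochains.*

**1.2.1 Definition.** Fix $m$. A *cochain of length $n$* is an integer-valued function $c(N;v_1,\dots,v_n)$ of an oriented lattice of rank $m$ and $n$ vectors in it. It is required to be invariant under orientation-preserving isomorphisms and to satisfy:

(a) $c$ is alternating in the vectors and is unchanged by $v_i\mapsto-v_i$;

(b) $c$ changes sign with the orientation of $N$;

(c) $c=0$ if some hyperplane of $N_{\mathbf R}$ contains all but at most one of the vectors.

Its coboundary is the cochain
$$\delta c(N;v_1,\dots,v_{n+1})=\sum_i(-1)^{i-1}c(N;v_1,\dots,\widehat{v_i},\dots,v_{n+1}).$$

**1.2.2** Let $V$ be a faithful oriented real representation of $S$ of dimension $2n$. Suppose that the identity component $S^0$ fixes no nonzero vector. Identify $V$ with a sum of complex characters, respecting the orientation, and let $c(V)$ be the value of $c$ on the Gale list.

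The characters are determined up to a permutation and an even number of inversions. A transposition interchanges two vectors and reverses the orientation of $N$, so it preserves $c(V)$. An inversion changes the sign of one vector and reverses the orientation of $N$, so it changes the sign of $c(V)$. Hence $c(V)$ is well defined. It is odd in the orientation of $V$ and in that of $\operatorname{Lie}S$.

If $S^0$ fixes a nonzero vector, put $c(V)=0$. This agrees with (c): if $w_i$ is trivial on $S^0$, then the $i$-th coordinate descends to a linear form on $N_{\mathbf R}$ which vanishes on every $v_j$ with $j\ne i$.

Let a torus of rank $n-m$ act on an oriented $2n$-manifold $X$ with finitely many isolated fixed points. We write
$$c(X)=\sum_p c(T_pX),$$
the sum being over those points.

**1.2.3 Lemma.** *Let a torus $K$ of rank $n+1-m$ act faithfully on $V=\mathbf C^{n+1}$ by nontrivial characters $w_i$. Let $V_i$ be the $i$-th coordinate hyperplane, regarded as a representation of $S_i=\ker w_i$. Orient $\operatorname{Lie}S_i$ so that $(\xi,\operatorname{Lie}S_i)$ is positive in $\operatorname{Lie}K$ when $dw_i(\xi)>0$. Then*
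$$\delta c(V)=\sum_i c(V_i).$$

*Proof.* Since $w_i$ is surjective, the inclusion of the remaining coordinates identifies $(S^1)^n/S_i$ with $(S^1)^{n+1}/K$. Thus the Gale list of $V_i$ is obtained from that of $V$ by omitting $v_i$. The $i$-th coordinate of $\xi$ is positive, so the two orientations of $N$ differ by $(-1)^{i-1}$. ∎

## §2. A wall-crossing formula

Throughout this section, $c$ is a cochain of length $n$.

**2.1** *Invariant surfaces.*

**2.1.1** Let a torus $K$ of rank $n+1-m$ act on an oriented $(2n+2)$-manifold $W$ with finitely many isolated fixed points. An *edge* is a two-dimensional connected component $C$ of the fixed set of a codimension one subtorus, on which $K$ acts nontrivially.

Let $S$ be the kernel of the action of $K$ on $C$. The normal representation of $S$ is faithful, is constant along $C$, and has no nonzero $S^0$-invariant vector. A general circle in $S^0$ orients the normal bundle, so $C$ is orientable. The circle $K/S$ acts freely on $C$ outside its fixed points, and these are isolated fixed points of $W$.

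Suppose $W$ has no boundary. An edge which contains a fixed point is then a sphere or a plane, with the rotation action. Call an edge of the second kind a *ray*. For a fixed point $p$ on an edge $C$, let $c(p,C)$ denote the term of Lemma 1.2.3 given by the summand $T_pC$ of $T_pW$.

**2.1.2 Proposition.** *If $W$ has no boundary, then*
$$\delta c(W)=\sum_{C\ \mathrm{a\ ray}}c(p_C,C),$$
*where $p_C$ is the fixed point of $C$.*

*Proof.* Expand each $\delta c(T_pW)$ by Lemma 1.2.3. If $c(V_i)\ne0$, then $S_i^0$ has no nonzero invariants in $V_i$, so the $i$-th summand is tangent to an edge. Therefore $\delta c(W)$ is the sum of all the numbers $c(p,C)$.

Let $C$ be a sphere with poles $p$ and $q$. Use at both poles the same character $K\to K/S\cong S^1$. This gives the same orientation of $\operatorname{Lie}S$, but opposite orientations of $C$, and hence of its normal bundle. Thus $c(p,C)+c(q,C)=0$. ∎

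**2.1.3** Now let $W$ be compact, possibly with boundary. Let $O\subset\partial W$ be a one-dimensional orbit, with stabilizer $S$ and slice representation $V_O$ in $\partial W$.

Choose $\xi\in\operatorname{Lie}K$ which moves $O$. Orient $\operatorname{Lie}S$ and $V_O$ so that $(\xi,\operatorname{Lie}S)$ and $(\xi,V_O)$ are positive. The boundary is oriented with the outward normal first. Replacing $\xi$ by $-\xi$ reverses both orientations, so $c(V_O)$ is well defined.

This number vanishes unless $O$ is a component of $(\partial W)^{S^0}$. By compactness there are only finitely many such orbits. Put $c(\partial W)=\sum_O c(V_O)$.

**2.1.4 Theorem.** *For compact $W$ we have $\delta c(W)=c(\partial W)$.*

*Proof.* Apply Proposition 2.1.2 to the interior of $W$. Every orbit which contributes to $c(\partial W)$ is a boundary circle of an edge, and this edge is a disc or an annulus.

The discs correspond to the rays of the interior. By our conventions, the boundary of a disc $C$ contributes $c(p_C,C)$. For an annulus, use the same $\xi$ at both ends. The two induced orientations of the normal representation are opposite, so the contributions cancel. ∎

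**2.2** *Quotients by $\mathbf C^*$.*

**2.2.1** Let $T$ be an algebraic torus of rank $n-m$, and let $\mathbf C^*\times T$ act on a nonsingular variety $W$ of dimension $n+1$. Assume that the fixed locus of $\mathbf C^*$ is compact and that $\mathbf C^*$ acts freely outside it.

Let $W_+$, respectively $W_-$, be the set of points which have no limit as $t\to\infty$, respectively as $t\to0$. Assume that these sets are open and have geometric quotients $X_\pm=W_\pm/\mathbf C^*$.

**2.2.2 Proposition.** *We have $c(X_+)-c(X_-)=\delta c(W)$.*

*Proof.* An isolated $T$-fixed point $x\in X_\pm$ is a free $\mathbf C^*$-orbit in $W$. Its stabilizer in $\mathbf C^*\times T$ projects isomorphically onto $T$, and its normal representation is $T_xX_\pm$. The closure of this orbit is therefore an edge.

Every edge is isomorphic to $\mathbf P^1$, $\mathbf C^*$ or $\mathbf A^1$. An edge $\mathbf P^1$ meets neither $W_+$ nor $W_-$. An edge $\mathbf C^*$ contributes equally to $c(X_+)$ and $c(X_-)$.

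On an edge $C\cong\mathbf A^1$, the group $\mathbf C^*$ acts nontrivially because its fixed locus is compact. Its weight is thus $\pm1$. If the weight is $+1$, the edge gives a point of $X_+$ which contributes $c(p_C,C)$. If the weight is $-1$, it gives a point of $X_-$ which contributes $-c(p_C,C)$, since the orientation of the stabilizer in Lemma 1.2.3 is reversed. Now apply Proposition 2.1.2. ∎

**2.3** *Blow-ups.*

**2.3.1 Proposition.** *Let $X$ be a nonsingular $n$-dimensional $T$-variety, and let $X'$ be its blow-up along a nonsingular compact invariant center. Suppose that neither has a fixed divisor. Then $c(X')-c(X)$ is a sum of values of $\delta c$ on lists of nonzero vectors. If all stabilizers on $X$ and $X'$ are connected, these lists are unimodular.*

*Proof.* We may assume that the center $Z$ is connected and has codimension at least two. Let $E$ be its normal bundle. Let $\mathbf C^*$ act on the total space $W$ of $E\oplus\mathcal O_Z$, with weight $1$ on $E$ and weight $-1$ on $\mathcal O_Z$.

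The quotient $X_-$ is the total space of $E$, and $X_+$ is its blow-up along the zero section. Their isolated fixed points, with their tangent representations, are those of $X$ and $X'$ which lie over $Z$. By Proposition 2.2.2,
$$c(X')-c(X)=\delta c(W).$$

Let $p\in Z$ be an isolated fixed point of $W$. Write the Gale list of $T_pX$ as $(v_1,\dots,v_n)$, where the first $s$ vectors correspond to $E_p$. The Gale list of $T_pW$ is obtained by adjoining
$$v_0=v_1+\dots+v_s.$$
Omitting $v_i$, for $1\le i\le s$, gives the Gale list of $X'$ at the fixed point defined by the $i$-th axis of $E_p$.

Each vector thus occurs in a Gale list of $X$ or $X'$, and is nonzero by Lemma 1.1.2 (ii). An independent subset omits at least one of $v_0,\dots,v_s$, so it too lies in one of these lists. The last assertion follows from Lemma 1.1.2 (i). ∎

## §3. Rigidity

In this section $m\ge4$ is even and $r=m(m+1)/2$.

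**3.1** *Cones of quadratic forms.*

**3.1.1** A basis $f_1,\dots,f_m$ of $N$ gives the basis $f_if_j$, $i\le j$, of $\operatorname{Sym}^2N_{\mathbf R}$, which we order lexicographically. We have $\det(\operatorname{Sym}^2g)=(\det g)^{m+1}$, and $m+1$ is odd. Hence an orientation of $N$ determines one of $\operatorname{Sym}^2N_{\mathbf R}$, and reversing the first reverses the second.

Suppose that all but at most one of the $v_i$ lie in a hyperplane. Then their squares span a space of dimension at most
$$m(m-1)/2+1\le r-2. \tag{1}$$
It follows that $\varepsilon=\operatorname{sign}\det(v_1^2,\dots,v_r^2)$ is a cochain of length $r$.

**3.1.2 Lemma.** *Fix a list $(N;v_1,\dots,v_s)$ and a compact set $\Omega$ of positive definite tensors. There are only finitely many isomorphisms $\varphi:N\to\mathbf Z^m$ for which the cone spanned by the $\varphi(v_i)^2$ meets $\Omega$.*

*Proof.* Discard the zero vectors. Suppose that $Q=\sum t_i\varphi(v_i)^2$ lies in $\Omega$, with $t_i\ge0$. Then
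$$t_i\le t_i|\varphi(v_i)|^2\le\operatorname{tr}Q.$$
By the Cauchy–Binet formula,
$$\det Q=\sum_{|B|=m}\det(v_i:i\in B)^2\prod_{i\in B}t_i.$$
So for some independent subset $B$, the product of the $t_i$, $i\in B$, is bounded below by a positive constant independent of $\varphi$. Since all the $t_i$ are bounded above, each $t_i$ with $i\in B$ is bounded below. The corresponding vectors $\varphi(v_i)$ are therefore bounded, and they determine $\varphi$. ∎

Thus, for generic $Q$, the summand in Definition 0.2.1 defines a cochain $e_Q$ of length $r$, and $d_W(Q)=e_Q(W)$.

**3.1.3 Lemma.** *Let $q_0,\dots,q_s$ be nonzero positive semidefinite tensors spanning an oriented $s$-dimensional space $R$. Let $Q\in R$ lie in no proper subspace spanned by some of them. Then*
$$\sum_i(-1)^i\operatorname{sign}\det(q_0,\dots,\widehat{q_i},\dots,q_s)=0,$$
*where the sum is over those $i$ for which $Q$ lies in the cone spanned by the $q_j$, $j\ne i$.*

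*Proof.* The numbers $\rho_i=(-1)^i\det(q_0,\dots,\widehat{q_i},\dots,q_s)$ give the unique relation $\sum\rho_iq_i=0$, up to a scalar. By semidefiniteness, both signs occur among them. Hence the nonnegative solutions of $\sum t_iq_i=Q$ form a compact segment parallel to $\rho$, if there are any.

By the assumption on $Q$, a solution has at most one zero coordinate, and $t_i=0$ forces $\rho_i\ne0$. So the segment has two distinct ends, which account for all terms of the sum. The coordinate vanishing at one end has $\rho_i>0$, and the coordinate vanishing at the other has $\rho_i<0$. ∎

**3.2** *Proof of the Rigidity Theorem.*

**3.2.1** Lemma 3.1.3 shows that $\delta e_Q$ vanishes on lists of nonzero vectors. Part (ii) of Theorem 0.2.2 therefore follows from Proposition 2.3.1.

**3.2.2** For part (i), we may assume that the segment $[Q_0,Q_1]$ misses every rational subspace of codimension two. Indeed, we can pass through a third generic point chosen outside countably many hyperplanes.

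Let $(N;v_1,\dots,v_{r-1})$ be a list. For each isomorphism $\varphi:N\to\mathbf Z^m$, transport the segment to $\operatorname{Sym}^2N_{\mathbf R}$. If it meets the cone spanned by the $v_i^2$, assign to $\varphi$ the number
$$\operatorname{sign}\det\big(\varphi^{-1}(Q_1-Q_0),v_1^2,\dots,v_{r-1}^2\big).$$
Otherwise assign zero. Let $c$ be the sum of these numbers over all $\varphi$. The sum is finite by Lemma 3.1.2, and $c$ is a cochain by (1).

We claim that, on every list of $r$ nonzero vectors,
$$\delta c=e_{Q_1}-e_{Q_0}. \tag{2}$$
We check this for each $\varphi$ separately. There are three cases.

- The squares are independent. The segment then contributes $\varepsilon$ to $\delta c$ when it enters their cone, and $-\varepsilon$ when it leaves. The total is the contribution of $\varphi$ to the right side.
- The squares span a hyperplane. The right side is zero. So is the left side, by Lemma 3.1.3 applied at the point, if any, where the segment crosses the hyperplane.
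- The squares span a smaller space. Every term is then zero.

This proves (2). Since $W$ has no fixed divisor, (2) applies at each of its isolated fixed points. Theorem 2.1.4 gives
$$d_W(Q_1)-d_W(Q_0)=\delta c(W)=c(\partial W).$$
This completes the proof of Theorem 0.2.2. ∎

## §4. Actions with connected stabilizers

From now on $m=4$.

**4.1** *The cochain $\nu$.*

**4.1.1** A list of ten vectors has *type $A_4$* if, up to order and signs, it is isomorphic to the list $e_i-e_j$, $1\le i<j\le5$, in the lattice
$$\Big\{x\in\mathbf Z^5:\sum x_i=0\Big\}.$$
The squares of these vectors are independent, as one sees by evaluating the quadratic forms $x_ix_j$ on them.

A list of nine vectors has *type $A_4^-$* if it is obtained from a list of type $A_4$ by omitting one vector.

**4.1.2 Lemma.** *Let $(v_0,\dots,v_9)$ have type $A_4$. If $u\ne0$ and $(u,v_1,\dots,v_9)$ is unimodular, then $u=\pm v_i$ for some $0\le i\le9$.*

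*Proof.* We may take $v_0=e_1-e_2$ and regard the other vectors as the edges of a graph on five vertices. Write $u=(x_1,\dots,x_5)$.

Let $I$ be a set of one or two vertices, other than $\{1,2\}$. Both $I$ and its complement span connected subgraphs. Spanning trees of these subgraphs have three edges in total, and these form a basis of the sublattice $\sum_{i\in I}x_i=0$. Their determinant with $u$ is $\pm\sum_{i\in I}x_i$. This sum therefore has absolute value at most one.

In particular, every $x_i$ is $0$ or $\pm1$. If $u$ is not a root, it has two entries $+1$ and two entries $-1$. At least one of these two pairs differs from $\{1,2\}$, which is a contradiction. ∎

**4.1.3 Definition.** If $(N;v_1,\dots,v_9)$ has type $A_4^-$, let $v_0$ complete it to type $A_4$, and put
$$\nu(N;v_1,\dots,v_9)=\operatorname{sign}\det(v_0^2,v_1^2,\dots,v_9^2).$$
For all other lists put $\nu=0$.

By Lemma 4.1.2, $v_0$ is unique up to sign. By 3.1.1, $\nu$ is a cochain of length nine.

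**4.1.4 Lemma.** *On a unimodular list of ten nonzero vectors, $\delta\nu=10\,\varepsilon$ if the list has type $A_4$, and $\delta\nu=0$ otherwise.*

*Proof.* For type $A_4$, each of the ten terms of $\delta\nu$ equals $\varepsilon$. Consider any other list. If it has no sublist of type $A_4^-$, every term is zero. If it has one, then two of its vectors agree up to sign, by Lemma 4.1.2. A cochain vanishes on such a list by property (a). ∎

**4.2** *The congruence.*

**4.2.1 Theorem.** *(i) Let $(S^1)^6$ act on a compact oriented $20$-manifold $W$, with connected stabilizers and no fixed divisor. Then*
$$\nu(\partial W)=10\sum_p\varepsilon(p),$$
*where $p$ runs over the fixed points whose Gale lists have type $A_4$.*

*(ii) Let $X'\to X$ be an equivariant blow-up of nonsingular ninefolds with actions of $(\mathbf C^*)^5$, along a nonsingular compact center. If both have connected stabilizers and no fixed divisor, then $\nu(X')\equiv\nu(X)\pmod{10}$.*

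*Proof.* For (i), combine Theorem 2.1.4 with Lemmas 1.1.2 and 4.1.4. For (ii), combine Proposition 2.3.1 with Lemma 4.1.4. ∎

## §5. The variation defined by the root system $D_4$

**5.1** *The construction.*

**5.1.1** Let $N=\mathbf Z^4\cup(\mathbf Z+\tfrac12)^4$. Let $a_1,\dots,a_4$ be the standard basis of $\mathbf Z^4$, and put
$$
\begin{aligned}
b_1&=\tfrac12(1,1,1,1),& c_1&=\tfrac12(1,1,-1,1),\\
b_2&=\tfrac12(1,-1,1,-1),& c_2&=\tfrac12(-1,1,1,1),\\
b_3&=\tfrac12(1,1,-1,-1),& c_3&=\tfrac12(1,1,1,-1),\\
b_4&=\tfrac12(1,-1,-1,1),& c_4&=\tfrac12(-1,1,-1,-1).
\end{aligned}
$$
These twelve vectors and their negatives form a root system of type $D_4$. The $a_i$, the $b_j$ and the $c_l$ are three orthonormal frames. Vectors from different frames have inner product $\pm\frac12$.

The covolume of $N$ is $\frac12$. By Hadamard's inequality, four independent vectors among the twelve form a basis of $N$ unless they are one of the frames.

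**5.1.2** Give $\mathbf C^{12}$ coordinates $x_i,y_j,z_l$ corresponding to these vectors. Let $H$ be the kernel of the homomorphism $(\mathbf C^*)^{12}\to N\otimes\mathbf C^*$ which they define. It is a torus of rank eight.

The relations
$$\sum b_j=2a_1,\qquad \sum c_l=2a_2,\qquad b_1+b_2+c_1+c_2=\sum a_i$$
give three one-parameter subgroups of $H$:
$$
\begin{aligned}
\beta&=(-2,0,0,0;\ 1,1,1,1;\ 0,0,0,0),\\
\gamma&=(0,-2,0,0;\ 0,0,0,0;\ 1,1,1,1),\\
\xi&=(-1,-1,-1,-1;\ 1,1,0,0;\ 1,1,0,0).
\end{aligned}
$$
The quotient
$$W=\{y\ne0,\ z\ne0\}/\langle\beta,\gamma\rangle$$
is the vector bundle of Theorem 0.2.4, and $F=\{x=0\}$ is its zero section. The torus $H/\langle\beta,\gamma\rangle$, of rank six, acts effectively on $W$.

The sixteen charts $\{y_jz_l\ne0\}$ cover $W$, and each is a linear representation of this torus. Denote its origin by $p_{jl}$. Its Gale list consists of the ten vectors other than $b_j$ and $c_l$.

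**5.1.3 Lemma.** *The variety $W$ has no fixed divisor, has connected stabilizers outside $F$, and carries a nonconstant invariant regular function.*

*Proof.* No Gale vector is zero, so there is no fixed divisor.

At a point outside $F$, some $x_i$, some $y_j$ and some $z_l$ are nonzero. The nine vectors other than $a_i,b_j,c_l$ span $N_{\mathbf R}$ and contain no frame, so they form a unimodular list. The proof of Lemma 1.1.2 shows that the stabilizer is connected.

The sum of the first two coordinates is an integral linear form on $N$, nonnegative on all twelve vectors. It gives the $H$-invariant monomial $f=x_1x_2y_1y_3z_1z_3$. ∎

**5.1.4** In every chart the weights of $\xi$ are $0$ or $\pm1$. Its weights on the fibre coordinates are nonzero: the weight on $x_1$ is $+1$ for $j\le2$ and $-1$ for $j\ge3$; the weight on $x_2$ depends on $l$ in the same way; and $x_3,x_4$ have weight $-1$. Thus the fixed locus of $\xi$ lies in $F$, and $\xi$ acts freely outside this locus.

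In the notation of 2.2.1,
$$
\begin{aligned}
W_+&=\{(x_1y_1,\ x_1y_2,\ x_2z_1,\ x_2z_2)\ne0\},\\
W_-&=\{(x_1y_3,\ x_1y_4,\ x_2z_3,\ x_2z_4,\ x_3,\ x_4)\ne0\}.
\end{aligned}
$$
Their preimages in $\mathbf C^{12}$ are the semistable sets of the torus $\langle\beta,\gamma,\xi\rangle$ for the characters $(1,1,\pm R)$, with $R$ large. Hence $X_\pm=W_\pm/\xi$ are nonsingular ninefolds, projective over
$$B=\mathbf C^{12}/\!/\langle\beta,\gamma,\xi\rangle.$$

The torus $T=H/\langle\beta,\gamma,\xi\rangle$, of rank five, acts on both. Since $W_\pm\subset W\setminus F$, Lemma 5.1.3 shows that $X_\pm$ have connected stabilizers and no fixed divisor. The function $f$ descends to both.

A point of $W$ which has a limit under $\xi$ in either direction maps to the image of $F$, which is the origin of $B$. So $X_+$ and $X_-$ are isomorphic outside the fibres over the origin. This proves (i) and (ii) of Theorem 0.2.3.

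**5.2** *The computation.*

**5.2.1 Lemma.** *We have $\varepsilon(p_{jl})\ne0$ and $\delta\nu(T_{p_{jl}}W)=-3\,\varepsilon(p_{jl})$.*

*Proof.* A sublist which contains all four $a_i$ is not unimodular, so $\nu$ vanishes on it. It remains to consider the omission of one vector $a_i$.

Change the signs of the eight half-integral vectors so that their $i$-th coordinates are $\frac12$. They become the vertices of a cube whose edges are parallel to the other three vectors of the first frame. Our nine vectors are these three, together with the six vertices other than $\pm b_j$ and $\pm c_l$.

Up to sign, $b_j$ and $c_l$ differ in exactly one coordinate, say the $i_0$-th. The two missing vertices are opposite if $i=i_0$, and adjacent otherwise.

Suppose they are opposite. The dependent triples among the nine vectors correspond to the remaining edges of the cube, of which there are six. A list of type $A_4^-$ has seven dependent triples. So this term is zero.

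Suppose they are adjacent. Label and sign the three edge directions as $\alpha_1,\alpha_2,\alpha_3$, and choose a vertex $u$, so that the cube has vertices $u+\sum_{s\in I}\alpha_s$, $I\subset\{1,2,3\}$, and the missing ones are those with $I\supset\{2,3\}$. Then $\alpha_1,\alpha_2,\alpha_3,u$ is a basis of $N$, and
$$a_i=2u+\alpha_1+\alpha_2+\alpha_3.$$
The assignment
$$\alpha_1=e_5-e_4,\qquad \alpha_2=e_3-e_1,\qquad \alpha_3=e_3-e_2,\qquad u=e_4-e_3$$
identifies the nine vectors with a list of type $A_4^-$. The completing vector is $v_0=\alpha_2-\alpha_3$.

Let $q$ be the quadratic form given by the product of the $\alpha_2$-coordinate and the $\alpha_3$-coordinate. It vanishes on the nine vectors, while
$$q(v_0)=-1,\qquad q(a_i)=1.$$
So $v_0^2$ and $a_i^2$ lie strictly on opposite sides of the hyperplane spanned by the nine squares. In particular $\varepsilon(p_{jl})\ne0$.

The corresponding term of $\delta\nu$ is the sign of the determinant in which $a_i^2$ is replaced by $v_0^2$. It therefore equals $-\varepsilon(p_{jl})$. There are three indices $i\ne i_0$. ∎

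**5.2.2 Lemma.** *The sixteen signs $\varepsilon(p_{jl})$ are equal.*

*Proof.* Map $\mathbf R^{12}$ to $\operatorname{Sym}^2N_{\mathbf R}$ by sending the basis vectors to the squares of our twelve vectors. This map is surjective by Lemma 5.2.1. The sum of the squares is the same for each orthonormal frame. Hence the kernel has the basis
$$
\begin{aligned}
\beta'&=(-1,-1,-1,-1;\ 1,1,1,1;\ 0,0,0,0),\\
\gamma'&=(-1,-1,-1,-1;\ 0,0,0,0;\ 1,1,1,1).
\end{aligned}
$$
Let $E_{jl}$ be the ordered list of the ten basis vectors of $\mathbf R^{12}$ which correspond to the coordinates of the chart at $p_{jl}$.

Up to a sign independent of $j$ and $l$, the orientation of $N$ defined by this chart is $\operatorname{sign}\det(\beta,\gamma,E_{jl})$. Likewise, with respect to a fixed orientation, the determinant of the ten squares has the sign of $\det(\beta',\gamma',E_{jl})$.

These two determinants are equal. Indeed, the $y_j$- and $z_l$-coordinates of both pairs $(\beta,\gamma)$ and $(\beta',\gamma')$ form the identity matrix. By 3.1.1, $\varepsilon(p_{jl})$ is the product of the two signs up to a constant factor. It is thus independent of $j$ and $l$. ∎

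**5.2.3 Corollary.** *We have $\delta\nu(W)=\pm48$.*

**5.3** *Proofs of the remaining theorems.*

**5.3.1 Lemma.** *Suppose a nonsingular variety with a torus action carries a nonconstant invariant regular function. Then no compact prime divisor is fixed pointwise by a nontrivial one-parameter subgroup.*

*Proof.* Such a subgroup would act with nonzero weight on the normal bundle of the divisor. All points of a nonempty open set would then have a limit in the divisor, under the subgroup or its inverse. An invariant regular function is constant on the compact divisor. It would therefore be constant on that open set, and hence everywhere. ∎

**5.3.2** *Proof of Theorem 0.2.3 (iii).* Split the torus acting on $W$ as $\xi(\mathbf C^*)\times T$. By Proposition 2.2.2 and Corollary 5.2.3,
$$\nu(X_+)-\nu(X_-)=\pm48.$$

Consider a chain of equivariant blow-ups and blow-downs along nonsingular compact centers, starting at $X_+$. The function $f$ is regular on every member. At each step, a new divisor can only be exceptional, hence compact. By Lemma 5.3.1 and induction, no member has a fixed divisor.

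If all stabilizers in the chain are connected, Theorem 4.2.1 (ii) shows that $\nu$ is constant modulo 10 along it. Such a chain cannot end at $X_-$. ∎

**5.3.3** *Proof of Theorem 0.2.4.* Let $D\subset W$ be the closed unit disc bundle for an invariant Hermitian metric, and let $M=\partial D$. By Theorem 2.1.4 and Corollary 5.2.3, $\nu(M)=\pm48$. Part (i) follows from Theorem 4.2.1 (i).

For (ii), the graph of the birational map is proper over both $W$ and $W'$. Hence the complement $F'$ of $W\setminus F$ in $W'$ is compact, and $(D\setminus F)\cup F'$ is a compact oriented invariant submanifold of $W'$ with boundary $M$.

The function $f$ is regular on $W'$. A fixed divisor of $W'$ would lie in $F'$, which Lemma 5.3.1 excludes. By part (i), some stabilizer on $W'$ is disconnected. ∎

**5.3.4 Corollary.** *Let $k\ge5$ and $m\ge4$, and put $Y=(\mathbf C^*)^{k-5}\times\mathbf C^{m-4}$. Let $T\times(\mathbf C^*)^{k-5}$ act on $X_\pm\times Y$, the second factor acting by translations. Both actions have connected stabilizers. They cannot be joined over $Y$, through actions with connected stabilizers, by equivariant blow-ups and blow-downs along nonsingular centers proper over $Y$.*

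*Proof.* Suppose there were such a chain. By generic smoothness, its restriction to the fibre over a general point of $Y$ is a chain of $T$-equivariant blow-ups and blow-downs along nonsingular compact centers. It joins $X_+$ to $X_-$. The stabilizers are unchanged by this restriction, because $(\mathbf C^*)^{k-5}$ acts freely on $Y$. This contradicts Theorem 0.2.3. ∎
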